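\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Local negative type and the sharp Lorentzian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that all $k\times k$ principal submatrices of an $n\times n$
zero-diagonal matrix are Lorentzian. Let $\alpha(n,k)$ be the largest
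entrywise power that always makes the whole matrix Lorentzian. The case
$k=4$ is the triangular-hyperfield problem of Baker, Huh, Kummer, and
Lorscheid. We show that $\alpha(n,k)=\Theta(k/n)$ for all $n\ge k\ge4$, and
that
\[
 \alpha(n,k)=\frac{\tau_n}{\tau_k},
 \qquad
 \tau_n=\log\frac{\lfloor n/2\rfloor\lceil n/2\rceil}
 {(\lfloor n/2\rfloor-1)(\lceil n/2\rceil-1)},
\]
once $k$ and $n-k$ exceed an absolute constant. The only extremal matrices
come from balanced complete split graphs. As a consequence, if every $k$
points of an $n$-point metric space are Euclidean, then its snowflake of
exponent $(1-O(1/k))k/n$ is Euclidean, and this is asymptotically optimal.
The main tool is a sharp diagonal lower bound for a series of Hadamard
powers of a correlation matrix.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric matrix with nonnegative entries is \emph{Lorentzian} if it has
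at most one positive eigenvalue. We call it \emph{$k$-Lorentzian} if all its
$k\times k$ principal submatrices are Lorentzian. Let $\D_n$ be the set of
symmetric $n\times n$ matrices with zero diagonal and positive off-diagonal
entries, and write $A^{\circ q}$ for the entrywise power. For $n\ge k\ge4$,
define
\[
 \alpha(n,k)=\sup\{q>0:A^{\circ q}\text{ is Lorentzian for every
 $k$-Lorentzian }A\in\D_n\}.
\]

The first level of this hierarchy was introduced by Baker, Huh, Kummer, and
Lorscheid \cite{BHKL}. A matrix in $\D_n$ is $4$-Lorentzian exactly when the
square roots of its entries satisfy Ptolemy's inequalities
\cite[Section~3]{BHKL}. Their triangular-hyperfield threshold, which is also
the universal negative-type exponent of Ptolemaic metrics on $n-1$ points, is
therefore $q(n)=2\alpha(n,4)$. Put
\begin{equation}\label{eq:tau}
 \tau_n=
 \begin{cases}
  2\log\dfrac{n}{n-2},&n\text{ even},\\[3mm]
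  \log\dfrac{n+1}{n-3},&n\text{ odd},
 \end{cases}
 \qquad\text{so that}\qquad
 \tau_n=\frac4{n-1}+O(n^{-3}).
\end{equation}
They prove $q(n)=\Theta(1/n)$, and their Conjecture~6.4 reads
$\alpha(n,4)=\tau_n/\tau_4$. They verify it for $n=4,5$, and Ercan
\cite{Ercan} verifies it for $n=6,7$. We prove the corresponding formula at
every sufficiently high level.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that
\[
 \alpha(n,k)=\frac{\tau_n}{\tau_k}
\]
whenever $k\ge k_0$ and $n\ge k+k_0$. The second condition can be weakened
to $n>k$ unless $k$ is even and $n$ is odd. In all these cases the extremal
matrix is unique up to permutation and positive diagonal congruence. It is
an entrywise power of the distance matrix of a balanced complete split graph.
\end{theorem}

We also determine the order of magnitude at all levels.

\begin{theorem}\label{thm:order}
There is an absolute constant $C_0$ such that
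\[
 \alpha(n,k)\ge\frac{k-C_0}{n-C_0}\qquad(n\ge k>C_0).
\]
Moreover, $\alpha(n,k)=\Theta(k/n)$ uniformly for $n\ge k\ge4$.
\end{theorem}

Section~\ref{sec:applications} transfers these results to multiaffine
Lorentzian polynomials of any degree and to metric spaces. In particular,
if every $k$ points of an $n$-point metric space $(X,d)$ embed isometrically
in Euclidean space, then so does $(X,d^\beta)$ for $\beta=(k-C_0)/n$, and no
exponent beyond $(1+O(1/k))k/n$ is possible in general. For $k=3$ the
hypothesis is vacuous, and Deza and Maehara \cite{DM} obtained the exponent
$0.72/n$. Local-to-global questions have been studied for bi-Lipschitz
distortion \cite{ALNRRV,CMM} and for positive semidefiniteness \cite{BDSS}.
We know of no earlier lower bound for the isometric exponent that grows with
$k$.

The proof compares a matrix with its submatrices of order $n-1$. Since this
comparison is iterated, a constant factor lost in one step would change the
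power of $k/n$. The sharp constant comes from the inequality
\[
 \sum_{m\ge2}\frac{W^{\circ m}}{m(m-1)}
 \succeq\diag\Bigl(\frac1{(W^{-1})_{ii}}\Bigr)
\]
for positive definite correlation matrices $W$. Its proof uses the standard
view of a Hadamard product as a compressed tensor product, as in
\cite{Ando}. For lower bounds of rank one in the Schur product theorem, see
\cite{Vybiral,Khare}. Our inequality has a positive remainder, which forces
nearly extremal matrices to be close to complete split matrices. An average
over deleted indices then gives the exact value. No computer calculation is
used.

\section{Lorentzian matrices and complete split examples}

We write $\circ$ for the Hadamard product and $f[A]$ for the matrix
$(f(A_{ij}))$. The notation $f(A)$ refers to the spectral calculus, as does
$|A|$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and
$\|\cdot\|_F$ is the Frobenius norm. The all-ones vector and matrix are
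$\one$ and $J$. A \emph{correlation matrix} is positive semidefinite with
unit diagonal. A \emph{rescaling} of $A$ is a matrix $DAD$ with $D$ positive
and diagonal. It does not change the inertia of any entrywise power. The
Schur product theorem is used throughout.

The following facts are classical \cite{Schoenberg,Bapat}.

\begin{lemma}[Entrywise powers]\label{lem:powers}
Let $H$ be Lorentzian with positive off-diagonal entries. Then $H^{\circ q}$
is Lorentzian for $0<q\le1$. If the diagonal is also positive, then
$H^{\circ-t}\succeq0$ for $t\ge0$, and for every index $o$,
\begin{equation}\label{eq:rank-one}
 H=uu\tp-Z,\qquad u_j=H_{oj}/\sqrt{H_{oo}},\qquad Z\succeq0.
\end{equation}
In particular, $H_{ij}^2\ge H_{ii}H_{jj}$.
\end{lemma}

\begin{proof}
After rescaling by the Perron vector, $H=J-G$ with $G\succeq0$ and
$G_{ii}\le1$. These diagonal bounds are strict if $H$ has positive diagonal.
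The functions $1-(1-x)^q$ and $(1-x)^{-t}$ have nonnegative Taylor
coefficients, which gives the first two claims. Formula \eqref{eq:rank-one}
says that $H$ is negative semidefinite on the $H$-orthogonal complement of
the $o$th coordinate vector.
\end{proof}

For $A\in\D_n$ and $k\le n$, let
\[
 p_k(A)=\sup\{q>0:A^{\circ q}\text{ is $k$-Lorentzian}\}.
\]
Since $A^{\circ q}\to J-I$ as $q\to0$, we have $p_k(A)\in(0,\infty]$. By
Lemma~\ref{lem:powers} and continuity, $A^{\circ q}$ is $k$-Lorentzian
exactly when $q\le p_k(A)$. Call a matrix \emph{generic} if its principal
minors of order at least two are nonzero. The matrix $J-I$ is generic, so by
analyticity $A^{\circ q}$ is generic outside a discrete set of exponents.

\begin{definition}
For $\theta>0$, let $\CS_\theta(a,b)\in\D_{a+b}$ have off-diagonal entries
$1$ within two parts of sizes $a,b$, and entries $e^{-\theta/2}$ between the
parts. Put
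\[
 \tau(a,b)=\log\frac a{a-1}+\log\frac b{b-1},
\]
with $\tau(a,b)=\infty$ if $\min\{a,b\}\le1$. The parts are \emph{balanced}
if $|a-b|\le1$.
\end{definition}

Up to rescaling, $\CS_\theta(a,b)$ is the distance matrix of
$K_a\vee\overline{K_b}$ raised entrywise to the power $\theta/\log2$. By
convexity, $\tau(a,b)\ge\tau_{a+b}$, with equality for balanced parts. For
$k=4$, the next bound is due to \cite{BHKL}.

\begin{proposition}[Complete split bound]\label{prop:upper}
If $A=\CS_\theta(\lfloor n/2\rfloor,\lceil n/2\rceil)$, then
$p_k(A)=\tau_k/\theta$ for $4\le k\le n$. Hence
$\alpha(n,k)\le\tau_n/\tau_k$.
\end{proposition}

\begin{proof}
The matrix $\CS_\theta(a,b)$ acts as $-I$ on vectors with zero sum on each
part. On the indicator vectors of the parts, its Gram determinant is
$ab\bigl((a-1)(b-1)-abe^{-\theta}\bigr)$. Thus it is Lorentzian exactly when
$\theta\le\tau(a,b)$. Apply this to the principal submatrices of
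$A^{\circ q}$, and take $\theta=\tau_k$ for the last claim.
\end{proof}

\section{A sharp diagonal bound for Hadamard powers}

Put
\[
 w_m=\frac1{m(m-1)},\qquad
 B(x)=\sum_{m\ge2}w_mx^m=x+(1-x)\log(1-x)\qquad(|x|\le1).
\]
Then $B(1)=1$ and $|B(x)|\le x^2$. For $y\ge0$, define
\[
 \chi(y)=\frac{(1-y)^2}{\max\{1,y\}},\qquad \varphi(y)=1-y+\chi(y).
\]
Thus $\varphi=1/y-1$ for $y\ge1$, while $\varphi=z+z^2$ for $y=1-z\le1$. It
follows that
\begin{equation}\label{eq:phi}
 \min\{1,1/y\}\le1+\varphi\le\min\{3,1/y\},\qquad
 |\varphi|\le\varphi+\frac y2,\qquad \varphi^2\le4\chi.
\end{equation}

\begin{lemma}[Pair estimate]\label{lem:pair}
If $\varphi(y)<0$, then
$|\varphi(y)\varphi(y')|\le\frac23(\chi(y)+\chi(y'))$ for all $y'\ge0$.
\end{lemma}

\begin{proof}
Put $b=-\varphi(y)\in(0,1)$, so that $\chi(y)=b^2/(1-b)\ge b^2$. If
$\varphi(y')<0$, the arithmetic-geometric mean inequality suffices.
Otherwise $z=1-y'\in[0,1]$, and Cauchy--Schwarz gives
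\[
 \frac{\chi(y)+\chi(y')}b=\frac{z^2}b+\frac1{1-b}-1
 \ge(1+z)^2-1\ge\frac32(z+z^2).\qedhere
\]
\end{proof}

Call a pair $(\Phi,X)$ of symmetric matrices \emph{admissible} if they have
a common orthonormal eigenbasis $(e_\nu)$, with eigenvalues $\varphi_\nu$
and $\chi_\nu\ge0$, such that
\[
 |\varphi_\nu\varphi_{\nu'}|\le\tfrac23(\chi_\nu+\chi_{\nu'})
 \qquad\text{whenever }\varphi_\nu<0.
\]
For such a pair, we always write
\[
 R=I+\Phi,\qquad \mu_i=\Phi_{ii},\qquad \rho_i=1+\mu_i,\qquad
 \xi_i=X_{ii},\qquad \lambda_i=|\Phi|_{ii}.
\]

\begin{lemma}[One Hadamard power]\label{lem:hadamard}
For an admissible pair and $m\ge2$,
\[
 R^{\circ m}\succeq\diag(\beta_{m,i}),\qquad
 \beta_{m,i}=\rho_i^m-\mu_i^m-\frac{2m}3\xi_i\lambda_i^{m-2}.
\]
Consequently, $H^{\circ(1-m)}\circ R^{\circ m}\succeq
\diag(\rho_i^{1-m}\beta_{m,i})$ for every Lorentzian $H$ with positive
entries and diagonal $(\rho_i)$.
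\end{lemma}

\begin{proof}
With $j$ read modulo $m$, we claim that
\[
 \prod_{j=1}^m\varphi_{\nu_j}\ge
 -\frac13\sum_{j=1}^m(\chi_{\nu_j}+\chi_{\nu_{j+1}})
 \prod_{l\ne j,j+1}|\varphi_{\nu_l}|.
\]
Indeed, if the product is negative, then some $\varphi_{\nu_j}$ is negative.
The summands indexed by $j-1$ and $j$ are then each at least
$\frac32\prod_l|\varphi_{\nu_l}|$.

Multiply this inequality by $ff\tp$, where
$f=e_{\nu_1}\circ\dots\circ e_{\nu_m}$, and sum over $\nu_1,\dots,\nu_m$.
Each of the $2m$ scalar terms on the right is independent of one index, and
summation over that index produces a Hadamard factor $I$. Hence
\[
 \Phi^{\circ m}\succeq-\frac{2m}3\,I\circ X\circ|\Phi|^{\circ(m-2)}.
\]
Finally, $R^{\circ m}=\Phi^{\circ m}+\diag(\rho_i^m-\mu_i^m)$. The last
assertion follows from Lemma~\ref{lem:powers}.
\end{proof}

Let $\ell(x)=-x^{-1}\log(1-x)=\int_0^1(1-tx)^{-1}\,dt$. Suppress the index
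$i$, and suppose that $|\mu|<\rho$ and $\lambda<\rho$. Summing the series
gives
\begin{equation}\label{eq:g}
 \sum_{m\ge2}w_m\rho^{1-m}\beta_m=g(\mu,\xi,\lambda)
 :=1+\log\rho-\frac{2\xi}{3\rho}\,\ell\Bigl(\frac\lambda\rho\Bigr).
\end{equation}
The function $g$ is nonincreasing in $\xi\ge0$ and in $\lambda\ge0$.

\begin{lemma}[Scalar bound]\label{lem:scalar}
For $0\le\mu\le2$, one has $g(\mu,\mu,\mu+\frac12)\ge1+\mu/30$.
\end{lemma}

\begin{proof}
Put $x=\mu/\rho$. Then $\log\rho=x\ell(x)$ and $(\mu+\frac12)/\rho=(1+x)/2$.
Jensen's inequality gives $1\le(1-x/2)\ell(x)$. Since
$1-\frac12\log2<\log2$,
\[
 \ell\Bigl(\frac{1+x}2\Bigr)=\frac{2(\log2+x\ell(x))}{1+x}
 \le(2\log2)\,\ell(x).
\]
Thus $g\ge1+(1-\frac43\log2)\log(1+\mu)$. Now use $1-\frac43\log2>\frac1{15}$
and $\log(1+\mu)\ge\mu/2$.
\end{proof}

\begin{theorem}[Sharp diagonal bound]\label{thm:diagonal}
Let $W$ be a positive definite correlation matrix. Put
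$h_i=(W^{-1})_{ii}^{-1/2}$, $D=\diag(h_i)$, and $Y=DW^{-1}D$. Then
\[
 \boxed{B[W]\succeq
 \diag\Bigl(h_i^2\bigl(1+\tfrac1{30}\chi(Y)_{ii}\bigr)\Bigr).}
\]
Equality holds for $W=I$.
\end{theorem}

\begin{proof}
The pair $\Phi=\varphi(Y)$, $X=\chi(Y)$ is admissible by
Lemma~\ref{lem:pair}. Since $Y_{ii}=1$, the definition of $\varphi$ and
\eqref{eq:phi} give
\[
 0\le\xi_i=\mu_i\le2,\qquad \lambda_i\le\mu_i+\tfrac12,\qquad
 0\prec R\preceq Y^{-1}.
\]
Hence $Z=W-DRD$ is positive semidefinite with $Z_{ii}<1$. The matrix
$H=D^{-1}(J-Z)D^{-1}$ is Lorentzian, with positive entries and diagonal
$(\rho_i)$. In particular, $|R_{ij}|\le\sqrt{\rho_i\rho_j}\le H_{ij}$. The
identity
\[
 B(z+r)=B(z)-r\log(1-z)+(1-z)B\Bigl(\frac r{1-z}\Bigr)
\]
gives
\[
 B[W]=B[Z]+(DRD)\circ\sum_{m\ge1}\frac{Z^{\circ m}}m
 +D\Bigl(\sum_{m\ge2}w_mH^{\circ(1-m)}\circ R^{\circ m}\Bigr)D.
\]
The first two terms are positive semidefinite. Apply
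Lemma~\ref{lem:hadamard}, formula \eqref{eq:g}, and Lemma~\ref{lem:scalar} to
the third.
\end{proof}

\section{Adding one point}

In this section, $n$ exceeds a suitable absolute constant, and all implied
constants are absolute.

\begin{lemma}[Normal form]\label{lem:normal}
Let $E\in\D_n$ be generic and $(n-1)$-Lorentzian, but not Lorentzian. After
rescaling, it has a spectral decomposition
\begin{equation}\label{eq:normal}
 E=\Lambda vv\tp+\frac{\sigma\sigma\tp}{n^2}
 -\sum_{\nu=3}^n\frac{e_\nu e_\nu\tp}{y_\nu},
\end{equation}
where $\sigma\in\{\pm1\}^n$, the vectors $v,\sigma/\sqrt n,e_3,\dots,e_n$ are
orthonormal, $\Lambda,y_\nu>0$, and
\begin{equation}\label{eq:diagonal-constraint}
 \sum_{\nu=3}^ny_\nu e_\nu(i)^2\le1+\frac3n\qquad(1\le i\le n).
\end{equation}
\end{lemma}

\begin{proof}
By interlacing, $E$ has signature $(2,n-2)$. Its determinant and its
principal minors of order $n-1$ all have sign $(-1)^{n-2}$. Thus $F=E^{-1}$
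has positive diagonal.

The hyperplane $\{x:x_i=0\}$ is the $F$-orthogonal complement of the $i$th
column of $E$. That column is $F$-isotropic because $E_{ii}=0$. Hence every
principal submatrix of $F$ of order $n-1$ has exactly one positive
eigenvalue. For a form with one positive square, the vectors of positive
square make up two opposite cones. Two such vectors have positive product if
they lie in the same cone, and negative product otherwise. It follows that
$F_{ij}F_{jl}F_{li}>0$ for all $i,j,l$. With
$\sigma_i=\operatorname{sign}F_{1i}$, the matrix $G=(\sigma_i\sigma_jF_{ij})$
therefore has positive entries.

Rescale so that every row sum of $G$ is $n$. This is Sinkhorn's
normalization \cite{Sinkhorn}, obtained by minimizing
$\frac12x\tp Gx-n\sum_i\log x_i$ over positive vectors. By Perron's theorem,
$n$ is the largest eigenvalue of $F$, it is simple, and its eigenvector is
$\sigma$. This gives \eqref{eq:normal} with $1/\Lambda<n$.

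The inequality $F_{ii}>0$ now reads
$\sum_\nu y_\nu e_\nu(i)^2<1+v_i^2/\Lambda$. Summing gives
$\sum_\nu y_\nu<2n$. Since $\tr E=0$,
\[
 \Lambda+\frac1n=\sum_\nu\frac1{y_\nu}\ge\frac{(n-2)^2}{2n}.
\]
Thus $\Lambda\ge n/3$, and \eqref{eq:diagonal-constraint} follows.
\end{proof}

For $E$ in this normal form, define $\Phi$ and $X$ by their eigenvalues:
\[
\begin{array}{c|ccc}
 &v&\sigma&e_\nu\\ \hline
 \Phi&\varphi(0)&-1-1/n&\varphi(y_\nu)\\
 X&\chi(0)&3&\chi(y_\nu).
\end{array}
\]
Every column satisfies $|\varphi|\le2$ and $\varphi^2\le4\chi$, so
$(1+1/n)|\varphi|\le2+\varphi^2/6\le\frac23(3+\chi)$. Together with
Lemma~\ref{lem:pair}, this shows that $(\Phi,X)$ is admissible. Each
coordinate of $\sigma/\sqrt n$ has square $1/n$. Hence the definition of
$\varphi$, \eqref{eq:phi}, and \eqref{eq:diagonal-constraint} give
\begin{equation}\label{eq:parameters}
 0\le\xi_i\le\mu_i+\frac9n,\qquad \mu_i\le2,\qquad
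 \lambda_i\le\mu_i+\frac12+\frac6n.
\end{equation}
The only negative eigenvalue of $R$ is $-1/n$, and
\begin{equation}\label{eq:Rplus}
 R_+:=R+\frac{\sigma\sigma\tp}{n^2}\succeq0.
\end{equation}
Put $H=E+R$. By \eqref{eq:phi}, its only positive eigenvalue belongs to $v$.
We may take $v>0$, since it is the Perron vector of $E$. Thus
$H=(\Lambda+3)vv\tp-Z$ with $Z\succeq0$. As $H_{ii}=\rho_i>0$,
Cauchy--Schwarz shows that all entries of $H$ are positive. So $H$ is
Lorentzian.

\begin{lemma}[Gain from a smaller exponent]\label{lem:gain}
There is an absolute constant $C_1$ such that, for $0<\varepsilon\le2/n$,
\[
 E^{\circ(1-\varepsilon)}\preceq H^{\circ(1-\varepsilon)}
 -(1-\varepsilon)H^{\circ-\varepsilon}\circ
 \bigl(R+\varepsilon\diag(\gamma_i)\bigr),
 \qquad
 \gamma_i=1+\frac{\mu_i}{30}-\frac{C_1}n.
\]
In particular, $E^{\circ(1-\varepsilon)}$ is Lorentzian if
$H^{\circ-\varepsilon}\circ(R+\varepsilon\diag(\gamma_i))\succeq0$.
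\end{lemma}

\begin{proof}
By \eqref{eq:parameters}, $|\mu_i|\le\lambda_i\le0.9\rho_i$. For $i\ne j$,
this gives $|R_{ij}|\le\sqrt{\lambda_i\lambda_j}\le H_{ij}$, and
$R_{ii}=H_{ii}$. For $|x|\le1$,
\[
 (1-x)^{1-\varepsilon}
 =1-(1-\varepsilon)\Bigl(x+\varepsilon\sum_{m\ge2}\theta_mw_mx^m\Bigr),
 \qquad
 \theta_m=\prod_{j=1}^{m-2}\Bigl(1+\frac\varepsilon j\Bigr).
\]
Convexity in $\varepsilon\in[0,1]$ gives $1\le\theta_m\le1+m\varepsilon$.
Taking $x=R_{ij}/H_{ij}$, we obtain
\[
 E^{\circ(1-\varepsilon)}=H^{\circ(1-\varepsilon)}
 -(1-\varepsilon)H^{\circ-\varepsilon}\circ
 \Bigl(R+\varepsilon\sum_{m\ge2}\theta_mw_m
 H^{\circ(1-m)}\circ R^{\circ m}\Bigr).
\]
By Lemma~\ref{lem:hadamard}, the sum dominates the diagonal matrix with
entries
\[
 \sum_{m\ge2}\theta_mw_m\rho_i^{1-m}\beta_{m,i}
 \ge g(\mu_i,\xi_i,\lambda_i)-O(\varepsilon).
\]
Here we used that the negative part of $\rho_i^{1-m}\beta_{m,i}$ is
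$O(m\,0.9^m)$. The function $g$ is smooth near the segment in
Lemma~\ref{lem:scalar}. Its monotonicity and \eqref{eq:parameters} therefore
bound the right side below by $1+\mu_i/30-O(1/n)$. The last assertion holds
because $H^{\circ(1-\varepsilon)}$ is Lorentzian.
\end{proof}

\begin{theorem}[One-point inequality]\label{thm:one-point}
There is an absolute integer constant $C_0$ such that, for every $n>C_0+1$
and $A\in\D_n$,
\[
 \boxed{p_n(A)\ge\Bigl(1-\frac1{n-C_0}\Bigr)p_{n-1}(A).}
\]
\end{theorem}

\begin{proof}
Let $t<p_{n-1}(A)$ be such that $E=A^{\circ t}$ is generic, and put
$\varepsilon=1/(n-C_1-1)$. We claim that $E^{\circ(1-\varepsilon)}$ is
Lorentzian. This is clear if $E$ is Lorentzian. Otherwise use the normal
form. Since $\gamma_i\ge1-(C_1+1)/n$, formula \eqref{eq:Rplus} gives
\[
 R+\varepsilon\diag(\gamma_i)\succeq\frac In-\frac{\sigma\sigma\tp}{n^2}
 \succeq0.
\]
Lemmas~\ref{lem:powers} and~\ref{lem:gain} prove the claim. Let $t$ increase
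to $p_{n-1}(A)$, and choose $C_0\ge C_1+1$ large enough to exclude small $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Apply Theorem~\ref{thm:one-point} to all principal submatrices of $A$. It
shows that $(j-C_0)p_j(A)$ is nondecreasing for $j>C_0$, which is the first
claim. This gives the lower bound of order $k/n$ for $k\ge2C_0$. For smaller
$k$, Theorem~1.2 of \cite{BHKL} gives
$\alpha(n,k)\ge\alpha(n,4)\ge\frac12\log_2(1+\frac1{n-2})$. The upper bound
is Proposition~\ref{prop:upper}.
\end{proof}

\section{Nearly extremal matrices}

For a partition of the indices into parts $P,N$ of sizes $2\le a\le b$, put
\[
 U=(\one_P,\one_N)\in\R^{n\times2},\qquad
 \kappa=e^{-\tau(a,b)/2},\qquad
 M_s=\begin{pmatrix}1&\kappa^s\\\kappa^s&1\end{pmatrix}.
\]
Thus $\CS_{\tau(a,b)}(a,b)=UM_1U\tp-I$.

\begin{definition}[Regular matrix]\label{def:regular}
Let $L\ge1$. A matrix $A\in\D_n$ is \emph{$L$-regular} if there are a
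partition with $b-a\le L$ and a vector $\delta\in\R^n$ such that
$W=UM_1U\tp-A$ and $V=\diag(1+\delta_i)U$ satisfy
\[
 \begin{gathered}
 W\succeq I/L,\qquad \|W-I\|_F\le L,\qquad WV=U,\\
 U\tp\delta=0,\qquad \|\delta\|\le L,\qquad 1+\delta_i\ge1/L.
 \end{gathered}
\]
Its \emph{defect} is $\Delta=\|W-I\|_F^2+\|\delta\|^2$.
\end{definition}

\begin{proposition}[Stability]\label{prop:stability}
For every $K>0$ there is $L$ with the following property for all large $n$.
If $A\in\D_n$ satisfies $p_n(A)=1$ and
\[
 1\le\Bigl(1-\frac1n+\frac K{n^2}\Bigr)p_{n-1}(A),
\]
then a rescaling of $A$ is $L$-regular.
\end{proposition}

\begin{proof}
Implied constants and the constants $c>0$ depend only on $K$. The number
$p_{n-1}(A)$ is finite by Theorem~\ref{thm:one-point}. Put
$\varepsilon=1/n-(K+1)/n^2$, and choose $t<p_{n-1}(A)$ such that
$(1-\varepsilon)t>1$ and $E=A^{\circ t}$ is generic. Then $t=1+O(1/n)$, and
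neither $E$ nor $E^{\circ(1-\varepsilon)}$ is Lorentzian. Rescale $E$ as in
Lemma~\ref{lem:normal}. By Lemma~\ref{lem:gain},
\begin{equation}\label{eq:failure}
 H^{\circ-\varepsilon}\circ\bigl(R+\varepsilon\diag(\gamma_i)\bigr)
 \not\succeq0.
\end{equation}

\emph{Step 1: $R$ is close to $I$.}
By \eqref{eq:Rplus} and \eqref{eq:failure}, the matrix
$\varepsilon\diag(\gamma_i)-\sigma\sigma\tp/n^2$ is not positive
semidefinite. Hence $\sum_i1/\gamma_i>\varepsilon n^2=n-K-1$. Since
$1/\gamma_i\le1-\mu_i/40+O(1/n)$, we get $\sum_i\mu_i\le O(1)$. Now
\eqref{eq:parameters} and $\Phi^2\preceq4X$ give
\[
 \sum_i|\mu_i|+\tr X+\|\Phi\|_F^2=O(1).
\]
In particular, all $y_\nu$ are $O(1)$. So the third largest eigenvalue of $E$
is at most $-c$, and \eqref{eq:phi} gives
$R_+\succeq c(I-\sigma\sigma\tp/n)$.

\emph{Step 2: $H$ is close to rank one.}
Put $\widehat H_{ij}=H_{ij}/\sqrt{\rho_i\rho_j}\ge1$. The matrix
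$F=\widehat H^{\circ-\varepsilon}$ is a correlation matrix, and
$\|F\circ\sigma\sigma\tp\|=\|F\|\le n$. Therefore
\[
 F\circ\bigl(R+\varepsilon\diag(\gamma_i)\bigr)\succeq
 \Bigl(c\Bigl(1-\frac{\|F\|}n\Bigr)-\frac1n+\varepsilon\min_i\gamma_i\Bigr)I.
\]
By \eqref{eq:failure}, $\|F\|_F\ge\|F\|\ge n-O(1/n)$, so
$\sum_{i,j}(1-F_{ij}^2)=O(1)$. Some row $o$ has
$\sum_j(1-F_{oj}^2)=O(1/n)$. Taking logarithms gives
$\sum_j\log\widehat H_{oj}=O(1)$, and hence
$\sum_j(\widehat H_{oj}^2-1)=O(1)$. In \eqref{eq:rank-one} we have
$Z_{jj}=\rho_j(\widehat H_{oj}^2-1)$, so $\tr Z=O(1)$. Thus
\[
 E=uu\tp-I-\Phi-Z,\qquad u_j^2=1+\mu_j+Z_{jj},
\]
with $\|\Phi+Z\|_F=O(1)$, $u_j\ge1-O(1/n)$, and $\sum_j|u_j-1|=O(1)$.

\emph{Step 3: the kernel at the critical exponent.}
Let $E'_{ij}=E_{ij}/(u_iu_j)$ and $z^0=\sigma\circ u$. Then
$\|E'-J+I\|_F=O(1)$, and $E\sigma=\sigma/n$ gives $\|E'z^0\|=O(n^{-1/2})$.
The matrix $A'=(E')^{\circ1/t}$ is a rescaling of $A$. For bounded $x\ge0$,
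one has $|x^{1/t}-x|=O(|x-1|/n)$, so $\|A'-E'\|_F=O(1/n)$.

The largest eigenvalue of $A'$ is $n-O(1)$, and the third is at most $-c$.
The second is zero because $p_n(A')=1$. Since $\|A'z^0\|=O(n^{-1/2})$, the
orthogonal projection $z$ of $z^0$ onto $\ker A'$ satisfies
$\|z-z^0\|=O(n^{-1/2})$. Consequently,
\[
 |z_j|\ge\frac12,\qquad \sum_j\bigl||z_j|-1\bigr|=O(1).
\]
Since $A'z=0$ and $\|A'-J\|=O(1)$, we also have $\one\tp z=O(1)$. Let $P,N$
be the positive and negative supports of $z$, changing its sign if necessary
so that $a\le b$. The last two estimates give $b-a=O(1)$.

\emph{Step 4: the final rescaling.}
Write $z=z_+-z_-$ for the decomposition into positive and negative parts, and
put
\[
 r=A'z_+=A'z_-,\qquad T=z_+\tp r=z_-\tp r.
\]
From $\|A'-J\|=O(1)$ and $\one\tp z_+=a+O(1)$, we obtain
$\|r/a-\one\|=O(n^{-1/2})$ and $T=a^2+O(n)$. Let $n_i$ be the size of the part
containing $i$, and define
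\[
 f_i=\frac{\sqrt{T(1-1/n_i)}}{r_i},\qquad
 A''_{ij}=f_if_jA'_{ij},\qquad
 1+\delta_i=\frac{n_ir_i|z_i|}T.
\]
Then $U\tp\delta=0$, $\|\delta\|=O(1)$, and $1+\delta_i\ge c$. Since
$\|f-\one\|=O(n^{-1/2})$ and $1-\kappa=O(1/n)$, the matrix
$W=UM_1U\tp-A''$ satisfies $\|W-I\|_F=O(1)$. Substitution gives
\[
 A''V=U\begin{pmatrix}a-1&\kappa b\\\kappa a&b-1\end{pmatrix},
 \qquad U\tp V=\diag(a,b).
\]
Hence $WV=U$ and $V\tp A''V\succeq0$.

It remains to bound $W$ below. The splitting
$\R^n=\operatorname{im}V\oplus\ker U\tp$ is orthogonal for both $W$ and
$A''$, and its projections have norm $O(1)$. On the first summand,
$V\tp WV=\diag(a,b)\succeq cV\tp V$. Let $0\ne x\in\ker U\tp$. The third
eigenvalue of $A''$ is at most $-c$, so the three-dimensional space
$\operatorname{im}V+\R x$ contains $x'\ne0$ with
$(x')\tp A''x'\le-c\|x'\|^2$. As $A''$ is positive semidefinite on
$\operatorname{im}V$, we may normalize so that $x'-x\in\operatorname{im}V$.
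Then $\|x\|=O(\|x'\|)$ and
\[
 x\tp Wx=-x\tp A''x\ge-(x')\tp A''x'\ge c\|x'\|^2.
\]
Thus $W\succeq I/L$ for a suitable $L$, and $A''$ is $L$-regular.
\end{proof}

\section{The exact exponent}

The next estimate compares a regular matrix with the complete split matrix
on the same parts. Appendix~\ref{app:deletion} derives it from
Theorem~\ref{thm:diagonal}. Let $\pi_j\in\{0,1\}$ denote the parity of $j$.

\begin{proposition}[Deletion inequality]\label{prop:deletion}
For every $L$ there are $c_L,C_L>0$ with the following property. Fix
$d\ge1$, let $n$ be large in terms of $L$ and $d$, and put $k=n-d$ and
$s=\tau_k/\tau_n$. Suppose that $A\in\D_n$ is $L$-regular and $A^{\circ s}$ is
$k$-Lorentzian. Put $t=b-a$. Then there is a number $\Xi$ with
$|\Xi|\le C_L\Delta$ such that
\begin{equation}\label{eq:deletion}
 D_r+r\Xi+c_Ld\Delta\le0\qquad(r=-d,-d+2,\dots,d),
\end{equation}
where
\[
 D_r=t^2-\pi_n-(t-r)^2+\pi_k+O_{L,d}(1/n).
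\]
Moreover, $D_r=0$ if $t\le1$ and $|t-r|\le1$.
\end{proposition}

\begin{theorem}[Exact monotonicity]\label{thm:monotonicity}
There are an odd integer $d_0$ and an integer $n_0$ with the following
property. Let $n\ge n_0$ and $k=n-d$, where
\begin{enumerate}
 \item $d=2$, or
 \item $d=1$ and $n$ is even, or
 \item $d=d_0$ and $n$ is odd.
\end{enumerate}
Then every $A\in\D_n$ satisfies
\[
 \boxed{\frac{p_n(A)}{\tau_n}\ge\frac{p_k(A)}{\tau_k}.}
\]
The two sides are equal and finite exactly when $A$ is, up to permutation, a
rescaling of $\CS_\theta(\lfloor n/2\rfloor,\lceil n/2\rceil)$ for some
$\theta>0$.
\end{theorem}

\begin{proof}
Suppose that $p_n(A)<\infty$ and $p_n(A)/\tau_n\le p_k(A)/\tau_k$. By
Proposition~\ref{prop:upper}, it suffices to show that $A$ has the stated
form. Replacing $A$ by a power, assume $p_n(A)=1$. Then $A^{\circ s}$ is
$k$-Lorentzian for $s=\tau_k/\tau_n$.

By \eqref{eq:tau}, there is an absolute constant $K$ such that, for large $n$,
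\begin{equation}\label{eq:choice-K}
 \min\Bigl\{\frac{\tau_{n-1}}{\tau_n},\
 \Bigl(1-\frac1{n-1-C_0}\Bigr)\frac{\tau_{n-2}}{\tau_n}\Bigr\}
 \ge\Bigl(1-\frac1n+\frac K{n^2}\Bigr)^{-1}.
\end{equation}
Take $L$ from Proposition~\ref{prop:stability}, and fix an odd
$d_0>C_L/c_L$. In the first two cases, $p_{n-1}(A)$ is at least the left side
of \eqref{eq:choice-K}; for $d=2$ this uses Theorem~\ref{thm:one-point}. We
may therefore assume that $A$ is $L$-regular. We must prove $t\le1$ and
$\Delta=0$.

Let $d=2$, so that $\pi_n=\pi_k$. If $t\le1$, then \eqref{eq:deletion} with
$r=0$ gives $\Delta=0$. If $t\ge2$, it gives $\Delta=O(1/n)$. The inequality
for $r=2$ then says $4t-4\le O(1/n)$, a contradiction.

Let $d=1$ and let $n$ be even. Then $t$ is even and $D_{\pm1}=\pm2t+O(1/n)$.
Add the inequalities for $r=1$ and $r=-1$. If $t=0$, this gives $\Delta=0$.
If $t\ge2$, it gives $\Delta=O(1/n)$, and the inequality for $r=1$ is again
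impossible.

Finally, let $d=d_0$ and let $n$ be odd. Both $n-1$ and $k$ are even. The
first case, applied to principal submatrices, gives
$p_{n-1}(A)\ge(\tau_{n-1}/\tau_k)p_k(A)\ge\tau_{n-1}/\tau_n$. By
\eqref{eq:choice-K}, we may assume that $A$ is $L$-regular with the same $L$.
For $r=1$, inequality \eqref{eq:deletion} gives
\[
 D_1+(c_Ld_0-C_L)\Delta\le0.
\]
Here $t$ is odd and $D_1=2t-2+O(1/n)$. Hence $t=1$. Then $D_1=0$, and so
$\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k_0=\max\{n_0,d_0\}$. For each pair in the theorem, one can pass from
$k$ to $n$ by steps of length two and at most one further step. That step has
length one if $k$ is odd and $n$ is even, and length $d_0$ if $k$ is even and
$n$ is odd. Theorem~\ref{thm:monotonicity}, applied to principal submatrices,
shows that $p_j(A)/\tau_j$ is nondecreasing along this chain. If $A$ is
$k$-Lorentzian, then $p_k(A)\ge1$, so $p_n(A)\ge\tau_n/\tau_k$.
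Proposition~\ref{prop:upper} gives the matching upper bound.

If $p_n(A)=\tau_n/\tau_k$, then the last step is an equality. Thus $A$ is a
rescaling of a balanced matrix $\CS_\theta(a,b)$, and necessarily
$\theta=\tau_k$.
\end{proof}

\section{Metric spaces and Lorentzian polynomials}\label{sec:applications}

A finite metric space has \emph{$p$-negative type} if the matrix
$(d(x,y)^p)$ is negative semidefinite on vectors with zero sum. By
Schoenberg's theorem \cite{Schoenberg}, this holds exactly when $d^{p/2}$ is
a Euclidean metric.

\begin{corollary}[Local and global negative type]\label{cor:metric}
Let $n\ge k\ge4$ and $p>0$. If every $k$-point subset of an $n$-point metric
space has $p$-negative type, then the whole space has
$p\,\alpha(n+1,k)$-negative type.

The largest $\beta$ such that $d^\beta$ is Euclidean for every $n$-point
metric $d$ with Euclidean $k$-point subsets satisfies
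\[
 \boxed{\beta=\bigl(1+O(1/k)\bigr)\frac kn,}
\]
uniformly in $n$.
\end{corollary}

\begin{proof}
Put $G=(d(x,y)^p)$ and
$A=\bigl(\begin{smallmatrix}0&\one\tp\\\one&G\end{smallmatrix}\bigr)
\in\D_{n+1}$. The form $A$ is the orthogonal sum of a hyperbolic plane and the
restriction of $G$ to vectors with zero sum. So $A$ is Lorentzian exactly
when $d$ has $p$-negative type. Applied to subsets, this shows that $A$ is
$k$-Lorentzian. Applied to $A^{\circ\alpha(n+1,k)}$, it gives the first claim.
Theorem~\ref{thm:order} then gives $\beta\ge(k-C_0)/n$.

For the upper bound, take two balanced parts, with squared distance $1$
within each part and $1-2/k$ between the parts. On a subset with part sizes
$a,b\ge1$, the function $d^\beta$ is a Euclidean metric exactly when
\[
 2-\frac1a-\frac1b\le2\Bigl(1-\frac2k\Bigr)^\beta.
\]
This holds for $\beta=1$ and $a+b=k$. For the whole space it forces
$\beta\le(1+O(1/k))k/n$.
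\end{proof}

A homogeneous polynomial of degree $r\ge2$ with nonnegative coefficients is
Lorentzian exactly when its support is M-convex and all its partial
derivatives of order $r-2$ have Lorentzian Hessians
\cite[Theorem~2.25]{BH}. A \emph{restriction} is obtained by setting some
variables equal to zero.

\begin{corollary}[Locally Lorentzian polynomials]\label{cor:polynomials}
Let $r\ge2$ and $4\le k\le n-r+2$. Let $f=\sum_Sf_Sx^S$, where $f_S>0$ and $S$
runs over the bases of a matroid of rank $r$ on $n$ elements. Suppose that
every restriction of $f$ to $k+r-2$ variables is Lorentzian or zero. Then
$\sum_Sf_S^qx^S$ is Lorentzian for
\[
 0<q\le\alpha(n-r+2,k),
\]
and no larger exponent works for all such $f$.
\end{corollary}

\begin{proof}
First, $\alpha(n,k)$ is nonincreasing in $n$. Indeed, its definition is
unchanged if only generic matrices are used. A generic $k$-Lorentzian matrix
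stays $k$-Lorentzian when an index is duplicated and a sufficiently small
positive entry is placed between the two copies.

Each relevant Hessian of $f$, after the differentiated variables are omitted,
is a $k$-Lorentzian zero-diagonal matrix $A$ of order $n-r+2$. If $A_{ij}=0$
with $i\ne j$, then the principal minor on $\{i,j,l,m\}$ equals
$(A_{il}A_{jm}-A_{im}A_{jl})^2$. It is also nonpositive, so rows $i$ and $j$
are linearly dependent. Delete the zero rows and all but one row in each
proportionality class, together with the corresponding columns. This does not
change the number of positive eigenvalues of any $A^{\circ q}$. The remaining
matrix has positive off-diagonal entries, and the first claim follows. For
sharpness, multiply the quadratic form of a $k$-Lorentzian matrix in
$\D_{n-r+2}$ by $r-2$ new variables.
\end{proof}

\section{Further remarks}

We have not computed $k_0$, and our argument does not give the exact value at
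small levels such as $k=4$. It does give
\[
 \frac{q(n)}{\tau_n}\ge\frac{q(k)}{\tau_k}
\]
for the pairs in Theorem~\ref{thm:main}, because
$\alpha(n,4)\ge\alpha(k,4)\alpha(n,k)$. In particular, Conjecture~6.4 of
\cite{BHKL} for a single odd $k\ge k_0$ implies it for every $n\ge k$.

For large $k$, Theorem~\ref{thm:main} omits only the pairs with $k$ even, $n$
odd, and $n-k<d_0$. For these, Theorems~\ref{thm:one-point}
and~\ref{thm:monotonicity} give
$\alpha(n,k)=(1-O(n^{-2}))\tau_n/\tau_k$. The obstacle is the term $r\Xi$ in
\eqref{eq:deletion}, which appears because the deleted indices cannot be
shared equally between the two parts. We expect that
$\alpha(n,k)=\tau_n/\tau_k$ for all $n\ge k\ge4$.

\appendix
\section{Proof of the deletion inequality}\label{app:deletion}

We prove Proposition~\ref{prop:deletion}. Each principal submatrix of
$A^{\circ s}$ of order $k$ gives an inequality for a $2\times2$ determinant,
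and we take a weighted average of these inequalities. Every error in the
comparison with the complete split matrix will be bounded by a multiple of
$\Delta$.

In the notation of Definition~\ref{def:regular}, $W$ is a correlation matrix
and $\Delta\le2L^2$. Put
\[
 \begin{gathered}
 \psi=W-I,\qquad h_i=(W^{-1})_{ii}^{-1/2},\qquad
 \zeta_i=(1+\delta_i)^2h_i^2-1,\\
 e=(1,-1)\tp,\qquad \Gamma=V\tp B[W]V-\diag(a,b).
 \end{gathered}
\]
Write $\delta_P,\delta_N$ for the restrictions of $\delta$ to the two parts,
extended by zero. Since $B(1)=1$ and $U\tp\delta=0$,
\begin{equation}\label{eq:Gamma}
 \Gamma=\diag(\|\delta_P\|^2,\|\delta_N\|^2)+V\tp B[\psi]V=O(\Delta).
\end{equation}

\subsection{The positive term}

In this subsection, constants depend only on $L$. We have
$1/L\le h_i^2\le1$. The identity
\begin{equation}\label{eq:inverse}
 W^{-1}=I-\psi+\psi W^{-1}\psi
\end{equation}
gives $\sum_i(1-h_i^2)\le\sum_i(h_i^{-2}-1)\le L\|\psi\|_F^2$. Since
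$\zeta_i=\delta_i(2+\delta_i)-(1+\delta_i)^2(1-h_i^2)$, it follows that
\begin{equation}\label{eq:zeta}
 \Bigl|\sum_{i\in P}\zeta_i\Bigr|+\Bigl|\sum_{i\in N}\zeta_i\Bigr|
 +\sum_i\zeta_i^2=O(\Delta),
 \qquad
 \sum_i\delta_i\zeta_i\ge\|\delta\|^2-O(\|\psi\|_F^2).
\end{equation}
Evaluate Theorem~\ref{thm:diagonal} on the vector $Ve$. This gives
\[
 e\tp\Gamma e-\sum_i\zeta_i\ge c\tr\chi(Y)\ge c'\|Y^{-1}-I\|_F^2
 \ge c'\|\psi\|_F^2
\]
with $c,c'>0$. The second inequality holds because the spectrum of $Y$ is
bounded above and away from zero. The third holds because
$(Y^{-1})_{ij}=\psi_{ij}/(h_ih_j)$ for $i\ne j$. By \eqref{eq:zeta}, we can
therefore choose $\eta\in(0,1/(2L))$ and $c_L>0$, depending only on $L$, such
that
\begin{equation}\label{eq:positive}
 e\tp\Gamma e-\Sigma_P-\Sigma_N\ge2c_L\Delta,
 \qquad
 \Sigma_P=\sum_{i\in P}(1-\eta\delta_i)\zeta_i,
\end{equation}
where $\Sigma_N$ is defined similarly. Put $\Xi=\Sigma_P-\Sigma_N$. By
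\eqref{eq:zeta}, $|\Xi|\le|\Sigma_P|+|\Sigma_N|\le C_L\Delta$.

\subsection{Changing the exponent}

From now on, implied constants may also depend on $d$. Put
$\varepsilon=s-1=d/n+O(n^{-2})$, and write
\[
 A^{\circ s}=UM_sU\tp-W_s,\qquad \Theta=W_s-W.
\]
The matrix $\Theta$ has zero diagonal. Let $\kappa_{ij}$ equal $1$ within a
part and $\kappa$ between the parts. Since $|\psi_{ij}|\le1-1/L$ and
$\kappa=1-O(1/n)$, Taylor's formula gives, for $i\ne j$,
\begin{align*}
 \Theta_{ij}&=\kappa_{ij}^s-(\kappa_{ij}-\psi_{ij})^s-\psi_{ij}\\
 &=(s\kappa_{ij}^{s-1}-1)\psi_{ij}-\varepsilon B(\psi_{ij})
 +O(\psi_{ij}^2/n^2).
\end{align*}
In particular, $\|\Theta\|_F=O(\sqrt\Delta/n)$, and $W_s\succeq I/(2L)$.

The relation $WV=U$ says that $\psi V=-(\delta_P,\delta_N)$. Thus the blocks
of $\psi$ between the parts contribute nothing to $\psi V$. The part of
$\Theta$ that is linear in $\psi$ therefore sends $V$ to
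$-\varepsilon(\delta_P,\delta_N)$. With \eqref{eq:Gamma}, this gives
\[
 \|\Theta V\|_F=O(\sqrt\Delta/n),\qquad
 V\tp\Theta V=-\varepsilon\Gamma+O(\Delta/n^2).
\]
Put $V_s=W_s^{-1}U=V-W_s^{-1}\Theta V$. Then $\|V_s-V\|_F=O(\sqrt\Delta/n)$,
and
\begin{equation}\label{eq:global}
 \begin{aligned}
 U\tp V_s&=U\tp V-V\tp\Theta V+(\Theta V)\tp W_s^{-1}\Theta V\\
 &=\diag(a,b)+\varepsilon\Gamma+O(\Delta/n^2).
 \end{aligned}
\end{equation}

\subsection{Reduction to a determinant of order two}

Fix $r$, and put $d_1=(d-r)/2$, $d_2=(d+r)/2$, $a'=a-d_1$, and $b'=b-d_2$.
Let $S$ consist of $d_1$ indices from $P$ and $d_2$ indices from $N$, and let
$T$ be its complement. Subscripts $S,T$ select rows, and double subscripts
select principal submatrices. The block inversion formula gives
\[
 U_T\tp\bigl((W_s)_{TT}\bigr)^{-1}U_T=U\tp V_s-\Omega_S,
 \qquad
 \Omega_S=(V_s)_S\tp\bigl((W_s^{-1})_{SS}\bigr)^{-1}(V_s)_S.
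\]
Both $M_s$ and $W_s$ are positive definite. Hence
$(A^{\circ s})_{TT}=U_TM_sU_T\tp-(W_s)_{TT}$ has two positive eigenvalues
exactly when
\[
 Q_S:=U\tp V_s-\Omega_S-M_s^{-1}\succ0.
\]
By \eqref{eq:global}, $Q_S=Q_0+Z_S$, where
\[
 Q_0=\diag(a',b')-M_s^{-1},\qquad
 Z_S=\varepsilon\Gamma-\bigl(\Omega_S-\diag(d_1,d_2)\bigr)+O(\Delta/n^2).
\]
Since $\tau(a,b)=4/n+O(n^{-2})$, we have $(1-\kappa^{2s})^{-1}=n/4+O(1)$ and
$Q_0=\frac n4J+O(1)$. Also $Z_S=O(1)$, so $\tr Q_S>0$. As $A^{\circ s}$ is
$k$-Lorentzian, we conclude that
\begin{equation}\label{eq:determinant}
 0\ge\det Q_S=\det Q_0+\tr\bigl(\operatorname{adj}(Q_0)Z_S\bigr)+\det Z_S
\end{equation}
for every $S$. Here $\operatorname{adj}(Q_0)=\frac n4ee\tp+O(1)$ is
independent of $S$.

\subsection{Averaging over the deleted indices}

Choose $S$ uniformly at random, as an ordered list of distinct indices in each
part. Give it the positive weight
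\[
 \omega=\prod_{i\in S}(1-\eta\delta_i).
\]
Let $x$ be the vector listing $\delta_i$ and $h_i^{-2}-1$ for $i\in S$. Let
$y$ list the entries of $(V_s-V)_S$ and of
$(W_s^{-1})_{SS}-\diag(h_i^{-2})_{i\in S}$. These vectors are bounded and have
bounded dimension. We claim that
\begin{equation}\label{eq:moments}
 \|\Ex x\|+\Ex\|x\|^2=O(\Delta/n),\qquad
 \|\Ex y\|+\Ex\|y\|^2=O(\Delta/n^2).
\end{equation}
The first bound follows from $U\tp\delta=0$ and \eqref{eq:inverse}. For the
second, there are three kinds of entries.
\begin{enumerate}
 \item For $V_s-V$, use $\|V_s-V\|_F=O(\sqrt\Delta/n)$ and
 $U\tp(V_s-V)=O(\Delta/n)$.
 \item By \eqref{eq:inverse} and its analogue for $W_s$, the matrix
 $W_s^{-1}-W^{-1}$ has the same diagonal as
 $(\psi+\Theta)W_s^{-1}(\psi+\Theta)-\psi W^{-1}\psi$. The latter has trace
 norm $O(\Delta/n)$. Hence
 $\sum_i|(W_s^{-1})_{ii}-h_i^{-2}|=O(\Delta/n)$.
 \item The off-diagonal entries of $W_s^{-1}$ have sum of squares $O(\Delta)$.
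 Their sum over each of $P\times P$, $P\times N$, and $N\times N$ is
 $O(\Delta)$, by \eqref{eq:global} and the diagonal estimates.
\end{enumerate}
This proves \eqref{eq:moments}.

The weight $\omega$ is a polynomial in $x$, and $\Omega_S=\Omega(x,y)$ is a
rational function with
\[
 \Omega(0,0)=\diag(d_1,d_2),\qquad
 e\tp\Omega(x,0)e=d+\sum_{i\in S}\zeta_i.
\]
Along the segments from $(0,0)$ to $(x,0)$ and from $(x,0)$ to $(x,y)$, the
matrix being inverted is uniformly positive definite. So the first two
derivatives are bounded there. Taylor's formula and \eqref{eq:moments} give
\begin{equation}\label{eq:rough}
 \Ex\omega=1+O(\Delta/n),\qquad
 \|\Ex[\omega Z_S]\|+\Ex\|Z_S\|^2=O(\Delta/n).
\end{equation}
Moreover, $\omega\cdot(\Omega(x,y)-\Omega(x,0))$ is a fixed linear function of
$y$ plus $O(\|x\|\|y\|+\|y\|^2)$. Its expectation is $O(\Delta n^{-3/2})$.

Fix a position in the list $S$ and condition on the index $i$ occupying it.
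Every other $\delta_j$ in the list has conditional mean $O(|\delta_i|/n)$ and
conditional second moment $O(\Delta/n)$. The product of the other factors of
$\omega$ thus has conditional mean $1+O((|\delta_i|+\Delta)/n)$. By
\eqref{eq:zeta} and Cauchy--Schwarz,
\[
 \Ex\Bigl[\omega\sum_{i\in S}\zeta_i\Bigr]
 =\frac{d_1}a\Sigma_P+\frac{d_2}b\Sigma_N+O(\Delta n^{-3/2}).
\]
Since $a,b=n/2+O(1)$, these estimates combine to give
\begin{equation}\label{eq:average}
 n\,\Ex[\omega\,e\tp Z_Se]
 =d\bigl(e\tp\Gamma e-\Sigma_P-\Sigma_N\bigr)+r\Xi+O(\Delta n^{-1/2}).
\end{equation}
Multiply \eqref{eq:determinant} by $4\omega$ and take expectations. By
\eqref{eq:positive}, \eqref{eq:rough}, and \eqref{eq:average},
\[
 0\ge D_r+r\Xi+2c_Ld\Delta-O(\Delta n^{-1/2}),
 \qquad D_r:=4(\Ex\omega)\det Q_0.
\]
For large $n$, this is \eqref{eq:deletion}.

\subsection{The complete split term}

Direct calculation gives
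\begin{align*}
 \det Q_0
 &=\frac{a'b'}{1-\kappa^{2s}}\bigl(e^{-\tau(a',b')}-e^{-s\tau(a,b)}\bigr)\\
 &=\frac{n^3}{16}\bigl(1+O(1/n)\bigr)
 \Bigl(s\bigl(\tau(a,b)-\tau_n\bigr)-\bigl(\tau(a',b')-\tau_k\bigr)\Bigr),
\end{align*}
where we used $s\tau_n=\tau_k$. This vanishes when both pairs of parts are
balanced, that is, when $t\le1$ and $|t-r|\le1$. The second derivative of
$\log(x/(x-1))$ is $2x^{-3}+O(x^{-4})$. Expanding about $n/2$ and $k/2$ gives
\[
 \begin{aligned}
 \tau(a,b)-\tau_n&=\frac{4(t^2-\pi_n)}{n^3}+O(n^{-4}),\\
 \tau(a',b')-\tau_k&=\frac{4((t-r)^2-\pi_k)}{n^3}+O(n^{-4}).
 \end{aligned}
\]
Hence $D_r=t^2-\pi_n-(t-r)^2+\pi_k+O(1/n)$, which completes the proof of
Proposition~\ref{prop:deletion}.\qed

\begin{thebibliography}{99}

\bibitem{Ando}
T.~Ando, \emph{Concavity of certain maps on positive definite matrices and
applications to Hadamard products}, Linear Algebra Appl. \textbf{26} (1979),
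203--241.

\bibitem{ALNRRV}
S.~Arora, L.~Lov\'asz, I.~Newman, Y.~Rabani, Y.~Rabinovich, and S.~Vempala,
\emph{Local versus global properties of metric spaces}, SIAM J. Comput.
\textbf{41} (2012), 250--271.

\bibitem{BHKL}
M.~Baker, J.~Huh, M.~Kummer, and O.~Lorscheid, \emph{Lorentzian polynomials
and matroids over triangular hyperfields 2: Analytic aspects},
arXiv:2607.15375.

\bibitem{Bapat}
R.~B. Bapat, \emph{Multinomial probabilities, permanents and a conjecture of
Karlin and Rinott}, Proc. Amer. Math. Soc. \textbf{102} (1988), 467--472.

\bibitem{BDSS}
G.~Blekherman, S.~S. Dey, K.~Shu, and S.~Sun, \emph{Hyperbolic relaxation of
$k$-locally positive semidefinite matrices}, arXiv:2012.04031.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2)
\textbf{192} (2020), 821--891.

\bibitem{CMM}
M.~Charikar, K.~Makarychev, and Y.~Makarychev, \emph{Local global tradeoffs in
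metric embeddings}, SIAM J. Comput. \textbf{39} (2010), 2487--2512.

\bibitem{DM}
M.~Deza and H.~Maehara, \emph{Metric transforms and Euclidean embeddings},
Trans. Amer. Math. Soc. \textbf{317} (1990), 661--671.

\bibitem{Ercan}
E.~Ercan, \emph{Ptolemaic negative type and the values $q(6)$ and $q(7)$},
arXiv:2608.20606.

\bibitem{Khare}
A.~Khare, \emph{Sharp nonzero lower bounds for the Schur product theorem},
arXiv:1910.03537.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans.
Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{Sinkhorn}
R.~Sinkhorn, \emph{A relationship between arbitrary positive matrices and
doubly stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{Vybiral}
J.~Vyb\'iral, \emph{A variant of Schur's product theorem and its
applications}, arXiv:1909.11726.

\end{thebibliography}

\end{document}
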